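\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\width}{width}

\title{The Queue-Number of Planar Posets\\ by Counting Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Knauer, Micek and Ueckerdt~\cite{KMU} proved that planar posets of width $w$ have queue-number at most $3w-2$, and that some of them have queue-number $w$. We give a short, self-contained proof of this theorem. The upper bound follows from two applications of the angle-sum formula for polygons to the given diagram. It needs neither an augmentation of the poset nor a theorem on forbidden subposets.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

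Let $L$ be a linear order on the vertices of a graph. Edges $a_1b_1,\ldots,a_kb_k$ form a \emph{$k$-rainbow} if
\[
 a_1<_L\cdots<_L a_k<_L b_k<_L\cdots<_L b_1 .
\]
In particular, the edges of a rainbow are pairwise vertex-disjoint. A \emph{queue} is a set of edges containing no $2$-rainbow. Heath and Rosenberg~\cite{HR} showed that the number of queues needed to partition the edges equals the size of a largest rainbow.

All posets in this note are finite and non-empty. A relation $a<b$ is a \emph{cover}, written $a\prec b$, if no element lies strictly between $a$ and $b$. Otherwise we write $a\ll b$. The covers are the edges of the \emph{cover graph}. A \emph{diagram} is a drawing of this graph in which every cover $a\prec b$ is a curve rising strictly from $a$ to $b$. As usual, we take the curves to be polygonal. A poset is \emph{planar} if it has a diagram without crossings. The \emph{width} of a poset is the largest size of an antichain, and a $0$ or a $1$ is a least or a greatest element, respectively. The \emph{queue-number} $\qn(P)$ is the minimum, over all linear extensions of $P$, of the size of a largest rainbow of covers.

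Heath and Pemmaraju~\cite{HP} introduced this parameter and conjectured that it never exceeds the width. This was refuted by Alam et al.~\cite{ABGKP}. The queue-number can in fact be quadratic in the width, as shown by Felsner, Ueckerdt and Wille~\cite{FUW}, and by Zhang~\cite{Z} even for posets of dimension two. For planar posets of width $w$, Heath and Pemmaraju obtained the upper bound $4w-1$. The best bounds we are aware of are those of Theorem~1 in~\cite{KMU}, which is the result we reprove:

\begin{theorem}[Knauer, Micek and Ueckerdt~\cite{KMU}]\label{thm:width}
If $P$ is a planar poset of width $w$, then $\qn(P)\leq 3w-2$. For every $w\geq1$, some planar poset of width $w$ has queue-number exactly $w$.
\end{theorem}

We obtain the upper bound in the following form, which is implicit in~\cite{KMU}. Let $e(P)$ be the number of minimal elements of $P$ plus the number of its maximal elements.

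\begin{theorem}\label{thm:extrema}
Every planar poset $P$ satisfies $\qn(P)\leq\width(P)+e(P)-2$.
\end{theorem}

The proof in~\cite{KMU}, the only one known to us, has four steps. A case analysis shows that a digraph of auxiliary ``gray edges'' is acyclic unless the poset has an embedded subdivided crown. Such crowns are then excluded from planar posets with $0$ and $1$. Next, curves are inserted into an arbitrary planar diagram to obtain a poset with $0$ and $1$. Finally, the covers destroyed by these insertions are assigned to extra queues.

From that proof we keep the gray edges, their use in turning the lower ends of a rainbow into an antichain, and the idea of paying for exceptional covers with extremal elements. The new point is that the exceptional covers can be read off the given diagram: they are the covers with a small angle at both ends, on the same side. The count of small and large angles due to Bertolazzi, Di Battista, Liotta and Mannino~\cite{BDLM} then does all the work. Applied to the faces, it shows that a rainbow contains few exceptional covers. Applied to a single cycle, it shows that the gray edges of the other covers are acyclic. For the lower bound we use the construction from~\cite{KMU}, and include its short analysis.

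\paragraph{Organization of the paper.}
Section~\ref{sec:angles} contains the angle count and the proof of Theorem~\ref{thm:extrema}. Section~\ref{sec:width} adds the lower bound and derives Theorem~\ref{thm:width}.

\section{Angles in Planar Diagrams}
\label{sec:angles}

Consider a connected graph with at least one edge, drawn without crossings and with strictly rising polygonal edges. The edges at a vertex cut a small disk around it into sectors, called \emph{angles}. An angle is \emph{small} if it contains neither of the two horizontal directions, and \emph{large} if it contains both. There is one large angle at each vertex whose edges all go up or all go down, and there are no others. A walk along the boundary of a face switches between rising and falling exactly at the small and large angles. Let $s(f)$ and $\ell(f)$ be the numbers of small and large angles in a face $f$.

\begin{lemma}[Bertolazzi et al.~\cite{BDLM}]\label{lem:angles}
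We have $s(f)=\ell(f)+2$ for every inner face $f$, and $s(f)=\ell(f)-2$ for the outer face.
\end{lemma}

\begin{proof}
Walk once along the boundary of $f$, keeping $f$ on the left. By the angle-sum formula for polygons, the direction of travel rotates by a total of $2\pi$ if $f$ is inner, and of $-2\pi$ if $f$ is outer. So, counted with signs, it passes through a horizontal direction $2$ or $-2$ times, respectively. It does so once counterclockwise at each small angle, once clockwise at each large angle, and nowhere else.
\end{proof}

For the next two lemmas, fix a crossing-free diagram of a poset $P$ whose cover graph is connected and has an edge. Call a cover $a\prec b$ \emph{wedged} if it has a side, left or right, on which the adjacent angles at $a$ and at $b$ are both small. Call it \emph{free} otherwise. See Figure~\ref{fig:wedged}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill,inner sep=1.4pt}]
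 \begin{scope}
  \fill[black!15] (0,0)--(0.5,0.6)--(0,0.75)--cycle;
  \fill[black!15] (0,3)--(0.5,2.4)--(0,2.25)--cycle;
  \draw[very thick] (0,0)--(0,3);
  \draw (0,0)--(0.8,0.96) (0,3)--(0.8,2.04);
  \node[v,label=below:$a$] at (0,0) {};
  \node[v,label=above:$b$] at (0,3) {};
 \end{scope}
 \begin{scope}[xshift=3.4cm]
  \fill[black!15] (0,0)--(0.5,0.6)--(0,0.75)--cycle;
  \fill[black!15] (0,3)--(-0.5,2.4)--(0,2.25)--cycle;
  \draw[very thick] (0,0)--(0,3);
  \draw (0,0)--(0.8,0.96) (0,3)--(-0.8,2.04);
  \node[v,label=below:$a$] at (0,0) {};
  \node[v,label=above:$b$] at (0,3) {};
 \end{scope}
 \begin{scope}[xshift=6.8cm]
  \fill[black!15] (0,0)--(0.8,0.7)--(1.1,1.6)--(2.6,0.3)--(2.3,2.3)--(0,3)--cycle;
  \draw[very thick] (0,0)--(0,3) (2.6,0.3)--(1.1,1.6);
  \draw (0,0)--(0.8,0.7)--(1.1,1.6) (2.6,0.3)--(2.3,2.3)--(0,3);
  \node[v,label=below:$a_1$] at (0,0) {};
  \node[v,label=above:$b_1$] at (0,3) {};
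  \node[v,label=below:$a_2$] at (2.6,0.3) {};
  \node[v,label=above:$b_2$] at (1.1,1.6) {};
  \node[v,label=below right:$\pi_1$] at (0.8,0.7) {};
  \node[v,label=right:$\pi_2$] at (2.3,2.3) {};
 \end{scope}
\end{tikzpicture}
\caption{Left: A wedged cover. Middle: A free cover. Right: The cycle $Z$ from the proof of Lemma~\ref{lem:free}, with $k=2$. The cover $a_1\prec b_1$ is wedged.}
\label{fig:wedged}
\end{figure}

\begin{lemma}\label{lem:wedged}
Any set of pairwise vertex-disjoint wedged covers has size at most $e(P)-2$.
\end{lemma}

\begin{proof}
For each cover in the set, choose a side on which both angles are small, and assign the cover to the face on that side. If a face $f$ receives $m(f)$ covers, then $2m(f)\leq s(f)$ by disjointness. For the outer face, Lemma~\ref{lem:angles} gives $m(f)\leq s(f)=\ell(f)-2$.

For an inner face it gives $m(f)\leq 1+\lfloor\ell(f)/2\rfloor$, which is at most $\ell(f)$ unless $\ell(f)=0$. In that case $f$ has just two small angles. If a cover $a\prec b$ were assigned to $f$, the rest of the boundary of $f$ would be a second rising path from $a$ to $b$, which is impossible for a cover. So $m(f)\leq\ell(f)$ for all inner faces.

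The diagram has $e(P)$ large angles, and summing over the faces proves the lemma.
\end{proof}

\begin{lemma}\label{lem:free}
There is a linear extension $L$ of $P$ such that $b<_L y$ whenever $a\prec b$ is a free cover and $a\ll y$.
\end{lemma}

\begin{proof}
Define a digraph on $P$ with an edge $x\to y$ whenever $x<y$, and a \emph{gray} edge $b\to y$ whenever $a\ll y$ for some free cover $a\prec b$. There are no loops. Any topological ordering of this digraph can serve as $L$, so suppose that it has a directed cycle, and take a shortest one.

This cycle has a gray edge, since $<$ is acyclic. A gray edge $b\to y$ followed by a relation $y<z$ could be replaced by the gray edge $b\to z$. Hence all edges of the cycle are gray. Write it as $b_1\to\cdots\to b_k\to b_1$, with $k\geq2$ and indices modulo $k$. For each $i$ there are a free cover $a_i\prec b_i$ and a rising path $\pi_i$ of length at least $2$ from $a_i$ to $b_{i+1}$ in the diagram.

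The paths $\pi_i$ are pairwise vertex-disjoint. Indeed, if $\pi_i$ and $\pi_j$ with $i\neq j$ share a vertex, exchange their parts above it. This gives rising paths from $a_i$ to $b_{j+1}$ and from $a_j$ to $b_{i+1}$, of total length at least $4$. One of them, say the first, has length at least $2$. Then $a_i\ll b_{j+1}$, so $b_i\to b_{j+1}$ is a gray edge. It closes a shorter cycle, which omits $b_j$.

Therefore the paths $\pi_i$ and the covers $a_i\prec b_i$ form a simple cycle $Z$ in the diagram. Apply Lemma~\ref{lem:angles} to the drawing of $Z$ alone. Its inner face has $2k$ angles that are small or large, one at each $a_i$ and each $b_i$, so $k+1$ of them are small. Thus, for some $i$, the inner angles at $a_i$ and $b_i$ are both small. They lie on the same side of the cover $a_i\prec b_i$, and the remaining edges of the diagram can only cut them into further small angles. So $a_i\prec b_i$ is wedged, a contradiction.
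\end{proof}

\begin{proof}[Theorem~\ref{thm:extrema}]
The components of the cover graph can be laid out one after another, so we may assume that it is connected and has an edge. Take $L$ from Lemma~\ref{lem:free} and consider any rainbow. By Lemma~\ref{lem:wedged}, at most $e(P)-2$ of its covers are wedged.

Let $a\prec b$ and $a'\prec b'$ be two of its free covers, with $a<_L a'<_L b'<_L b$. If $a<a'$, then $a\ll b'$ and hence $b<_L b'$, which is false. So the lower ends of the free covers in the rainbow form an antichain, and there are at most $\width(P)$ of them.
\end{proof}

The case $e(P)=2$ is another result of~\cite{KMU}.

\begin{corollary}\label{cor:01}
If $P$ is planar and has a $0$ and a $1$, then $\qn(P)\leq\width(P)$.
\end{corollary}

\section{Planar Posets of Bounded Width}
\label{sec:width}

It remains to give the lower bound. The construction and the argument are those of Knauer, Micek and Ueckerdt.

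\begin{proposition}[\cite{KMU}]\label{prop:lower}
For every $w\geq1$, some planar poset $Q_w$ of width $w$ has a $0$ and a $1$ and satisfies $\qn(Q_w)\geq w$.
\end{proposition}

\begin{proof}
Let $Q_1$ be a chain of two elements. For $w\geq2$, take two copies $A$ and $B$ of $Q_{w-1}$, and put all of $A$ below all of $B$. Add an element $x$ incomparable to both copies, and then a new $0$ and a new $1$. The resulting poset $Q_w$ has width $w$, and the covers of $A$ and $B$ remain covers. For a planar diagram, draw $0,A,B,1$ one above the other, join them by three edges, and route the path $0\prec x\prec1$ to their right.

In any linear extension, $x$ comes after all of $A$ or before all of $B$. In the first case $0\prec x$ encloses $A$, and in the second $x\prec1$ encloses $B$. By induction the enclosed copy contains a $(w-1)$-rainbow, so there is a $w$-rainbow.
\end{proof}

\begin{proof}[Theorem~\ref{thm:width}]
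The minimal elements of $P$ form an antichain, and so do the maximal ones. Hence $e(P)\leq2w$, and Theorem~\ref{thm:extrema} gives $\qn(P)\leq3w-2$. By Proposition~\ref{prop:lower} and Corollary~\ref{cor:01}, we have $\qn(Q_w)=w$.
\end{proof}

\section{Conclusions}

In a suitable linear extension, a rainbow has at most $w$ free covers and at most $2w-2$ wedged ones. This simplifies the proof of Theorem~\ref{thm:width} but does not improve its bounds. The second estimate holds for every linear order, so one might try to lower it by a more careful choice of the linear extension. To our knowledge, the planar case of the conjecture of Heath and Pemmaraju, highlighted in~\cite{FUW}, is still open:

\begin{question}
Is $\qn(P)\leq\width(P)$ for all planar posets $P$?
\end{question}

\end{document}
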